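# Pivoting hexagons can be reconfigured in Θ(n²) moves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akitaya et al. proved that any connected configuration of $n$ hexagonal modules can be transformed into any other by $O(n^3)$ pivoting moves in the monkey model. They asked to close the gap to the $\Omega(n^2)$ lower bound. We show that $O(n^2)$ moves suffice, in the same model and without helper modules.

## 1. Introduction

A *configuration* is a finite connected set of cells of the hexagonal grid, whose elements are called *modules*. A move pivots one module while the others remain connected.

Nguyen, Guibas and Yim [6] reconfigure pivoting hexagons that avoid a forbidden pattern. Quadratic bounds are known in other models: pivoting with relaxed connectivity [4], sliding squares [5], and pivoting squares with five helper modules [2]. For arbitrary configurations of hexagons, Akitaya et al. [1] proved that $O(n^3)$ moves suffice in the monkey model, and left open the gap to $\Omega(n^2)$. To my knowledge this has remained the best upper bound; see also [3].

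**Theorem 1.** Let $C,C'$ be configurations of $n\ge2$ modules at grid distance $\delta$. In the monkey model, $C$ can be transformed into $C'$ by $O(n^2+n\delta)$ moves, computable in polynomial time. In particular, $O(n^2)$ moves suffice if the configurations meet or are considered up to translation. This is optimal in the worst case.

Several ideas come from [1]: merging leaf blocks, shrinking holes, moving a crew of three modules through empty "flowers", and one manoeuvre for leaves. No result of [1] is assumed.

In [1], each of up to $n$ merges may cost $O(n^2)$ moves, because of a recursion over 2-cuts. We avoid that recursion. A crew that cannot reach another block instead seals off a stretch of its own block's boundary, and a potential of range $O(n)$ counts this as progress. Every operation that leaves the potential unchanged takes only $O(1)$ moves.

## 2. Moves and rooms

Cells are pairs $(i,j)$ with $i+j$ even, and $j$ is the *height*. The *upper* neighbours NW, N, NE of a cell have offsets $(-1,1),(0,2),(1,1)$. Its *lower* neighbours SW, S, SE have offsets $(-1,-1),(0,-2),(1,-1)$. We also write $e_0,\dots,e_5$ for the six directions in cyclic order.

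We draw cell centres as an equilateral triangular lattice and identify a set of cells with the plane graph it induces. In a lattice triangle $pqr$, the cell *across* $pq$ is the common neighbour of $p,q$ other than $r$.

**The move $[p,q,r]$.** Suppose that $pqr$ is a triangle, $p\in C$, and $C-p$ is connected. Suppose that $q$, $r$ and the cell across $pr$ are empty, and the cell across $pq$ is occupied. Then $p$ moves

- to $q$ if the cell across $qr$ is empty (a *restricted move*);
- to $r$ otherwise (a *monkey move*).

These are the two moves of [1]. Both are reversible.

A module is *simple* if its neighbouring modules occupy one, two or three consecutive directions. With exactly two it is an *ear*. Deleting a simple module preserves connectivity.

Let $D$ be a configuration. A triangle is *empty* if it avoids $D$. A *room* is a connected component of empty triangles under edge-sharing. A *position* is an empty cell adjacent to $D$ with three consecutive empty neighbours. The empty triangles at a position are consecutive, so it belongs to one room. The room of a movable module $p\in C$ is taken with respect to $C-p$.

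**Lemma 2.**

(a) An extra module can travel between any two positions of a room in $O(|D|)$ moves. We call this a *relocation*.

(b) Let $h$ be a highest cell of a bounded room that has a position. Up to left–right reflection, $\mathrm{NE}(h)\in D$, the cell $\mathrm{SE}(h)$ is empty, and one of $h,\mathrm{SE}(h)$ is a position of the room whose S-neighbour is empty. The same holds after any lattice rotation.

*Proof.* (a) The triangles meeting $D$ form a connected complex, and the rooms are its complementary faces. So a room has a single boundary walk, of length at most $6|D|$. Its positions are the corners of the walk that contain at least two triangles. A move takes a position to the next corner, or to the one after it if the next corner contains only one triangle.

(b) Up to reflection, the room contains the triangle $h,\mathrm S(h),\mathrm{SE}(h)$. Since $h$ is highest, $\mathrm{NE}(h)\in D$. If $\mathrm{SW}(h)$ is empty, take $h$. Otherwise the room continues across the third side of the triangle, and we take $\mathrm{SE}(h)$. ∎

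## 3. Measuring progress

Fix a lowest module $\rho$, of height 0. We transform the configuration into a vertical segment with top $\rho$. The *tail* consists of $\rho$ and the segment built below it so far. Its lowest module is the *root*. Between steps, all non-tail modules have height at least 0.

**Escape rule.** If a module we are about to move has an unbounded room, we instead relocate it to the cell below the root and end the current step. The rule is suspended in Section 6 and in one marked manoeuvre in Section 4.

By Lemma 2(b) applied downwards, the lowest cell of a bounded room is one unit higher than a module whose N-neighbour is empty. So bounded rooms have positive height, and the rule preserves the height condition.

A *block* is a maximal 2-connected subgraph or a cut edge. A *fan* is a component of $C-o$ that avoids the root and consists of neighbours of $o$. With $o$ it forms a *fan block*. The *foot* of each of its modules is $o$, and a module in no fan is its own foot. A *leaf* is a fan of size one.

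A module is *buried* if it lies strictly inside the outer cycle of a block containing it. Its other blocks then lie inside that cycle, so it is buried in only one block. Define

- $\nu$: the number of non-tail modules;
- $b$: the number of non-fan blocks;
- $\beta$: the number of buried modules;
- $\tau$: the number of triangles containing a module;
- $\alpha$: the sum, over blocks $K$, of the number of cells inside the outer cycle of $K$ but not in $K$.

**Lemma 3 (adding).** Adding modules never decreases $\beta$. Moreover:

(a) Add a set $X$ that forms the interior of a path between two distinct modules. Suppose two neighbours of $X$ have different feet $o,o'$. Then $b$ does not increase. If $b$ is unchanged, then $o,o'$ lay in a common block $K$, and either $X$ is buried or $\beta$ increases by at least $\operatorname{dist}_K(o,o')-1$.

(b) Adding one module next to a non-fan module does not increase $b$.

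(c) Suppose one added module $p$ absorbs $k$ old blocks into its block and buries $j$ old modules. Then $\alpha$ increases by $O(n(k+j+1))$. It does not increase if $k,j\le1$.

*Proof.* (a) The new block absorbs all blocks on a path from $o$ to $o'$, and these are non-fan blocks. If $b$ is unchanged, there is just one, $K$. There is a new path from $o$ to $o'$ through $X$, internally disjoint from $K$. It either lies inside the outer cycle of $K$, or encloses one of that cycle's two arcs from $o$ to $o'$.

(b) Either (a) applies or the new module belongs to a fan.

(c) A newly counted cell lies in a bounded face of the new block that is outside all $k$ old blocks. Such a face is incident with $p$. Apart from $p$, its two neighbours on the face, and at most $k-1$ vertices shared by old blocks, every vertex of the face becomes buried. So the face has length $\ell\le k+j+2$. It encloses at most $\ell^2\le n\ell$ cells, and none if $\ell<6$. ∎

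**Lemma 4 (deleting).** Let $p$ be a simple module on the outer cycle of a block $K$ with at least four modules. Then $K-p$ is 2-connected, unless $p$ has three neighbours and the middle one, $o$, is on the outer cycle. In that case $K-p$ splits at $o$ into the two sides of the chord $po$. The deletion unburies at most the middle neighbour and does not increase $\alpha$.

*Proof.* A cut vertex of $K-p$ must separate two neighbours of $p$, so it is the middle one of three. If that neighbour is interior, the rest of the outer cycle joins the other two. Otherwise $p$ is an ear of each side of the chord. The remaining claims follow. ∎

Put
$$\Phi=M^3\nu+M^2b-M\beta+\tau$$
for a large constant integer $M$, so that $|\Phi|=O(n)$. A step is *major* if it decreases $\Phi$.

Every step below uses $O(1)$ moves and relocations. Its net effect consists of $O(1)$ additions, and $O(1)$ deletions of simple modules from outer boundaries of blocks. So $b,-\beta,\tau$ rise by at most a constant. Hence a step is major whenever it decreases $(\nu,b,-\beta,\tau)$ lexicographically. In particular, an escape is major.

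From now on assume $\nu>0$. Then no tail module belongs to a fan.

## 4. Fans

Call a leaf *stuck* if it is the only module strictly inside some cycle, and every position of its room has exactly one neighbouring module.

**Lemma 5.** Either a major step exists or every fan is a stuck leaf.

*Proof.* First let $o+e_1,\dots,o+e_k$ be a fan with $k\ge2$. Perform $[o+e_1,\,o+e_0,\,o+e_0+e_1]$, landing at $p$. Then move each $o+e_i$ to $o+e_{i-1}$, for $i=2,\dots,k$. In net effect an ear has moved to $p$. By Lemma 3, $b$ does not increase, and $\beta$ does not decrease.

If $p$ has a neighbour other than $o$ and $o+e_1$, then three triangles were emptied and at most two were filled, so the step is major. Otherwise the fan has merely rotated, and we repeat. Within one revolution it meets another module or escapes.

Now suppose all fans are leaves, and let $y$ be one. We may assume its room is bounded. Moving $y$ to any cell with at least two neighbours decreases $\tau$ and does not decrease $\beta$.

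Nor does it increase $b$. This is clear if deleting $y$ lowers $b$. Otherwise all remaining fans are leaves. A cell next to two leaves with the same foot is next to that foot, so Lemma 3(a) or (b) applies. We may therefore assume that all positions of the room have one neighbour.

Consider a monkey move along the room's boundary, in either direction. Write it as $[p,g,r]$, with support $s$ and $p=s+e_1$, $g=s+e_0$, $r=s+e_0+e_1$. Then $s'=s+2e_0$ is occupied.

If $s+e_3$ is empty, relocate $y$ to $r$ and suspend the escape rule. The module $s$ is simple. Move it by $[s,s+e_3,s+e_2]$ if $s+e_4$ is occupied, and by $[s,s+e_4,s+e_3]$ otherwise. Now $[r,g,p]$ takes $y$ to $g$, and we undo the move of $s$. The cell $g$ lies in the bounded room and has two neighbours, so the step is major.

If a restricted move precedes this monkey move, then $s+e_2$ is a position with one neighbour, so $s+e_3$ is empty. In the remaining case, therefore, all moves along the boundary are monkey moves, and every support has the neighbours $s+e_3$ and $s+e_5$.

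The face of $C-y$ containing $y$ then has boundary $\dots,s,\,s+e_5,\,s'+e_4,\,s',\dots$, with angles $240^\circ,120^\circ,120^\circ$ repeating. Along any subwalk, the sum of (angle $-180^\circ$) is at most $60^\circ$. This sum is $360^\circ$ for the outer face. It is at least $180^\circ$ around a piece hanging into a face, omitting the attachment vertex. So the face is the interior of a simple cycle, and $y$ is stuck. ∎

## 5. Choosing where to work

Assume all fans are stuck leaves.

### The block

Choose a non-fan block $B$, not an edge of the tail, with no non-fan block beyond it as seen from the root. Let $c$ be its module nearest the root. Only stuck leaves hang from $B-c$, and each lies inside a cycle of $B$. Thus $B$ is 2-connected, since otherwise it would be a fan block. Let $Z$ be its outer cycle.

Let $R$ be the component of $C-c$ containing the root, with $R=\emptyset$ if $c$ is the root. The root is lowest, so $R$ lies outside $Z$ and $c\in Z$. Since $c$ has at least two neighbours in $B$, there is no space around $c$ for a further component.

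> **(★)** No stuck leaf is adjacent to a component of empty cells that contains a neighbour of $B-c$ outside $Z$.

Otherwise the cycle around the leaf would enclose that component. It would then pass through $B-c$ and so lie in $B$, which is impossible.

### The piece

A *piece* consists of the modules of $B$ on or inside a cycle formed by an edge $uv$, its *base*, and an arc of $Z$ that does not have $c$ as an inner vertex. It is *large* if the arc has at least three inner vertices. A piece that is not large has no interior cells.

If some chord of $Z$ is the base of a large piece, let $L$ be an inclusion-minimal such piece. Otherwise let $L=B$, with an edge of $Z$ at $c$ as its base. In both cases, every chord in $L$ other than the base cuts off at most two modules on the side away from the base.

Let $\bar L$ be the set of all cells on or inside the boundary of $L$. Cells of $\bar L\setminus L$ are *vacancies*. Every module adjacent to $L\setminus\{u,v\}$ lies in $\bar L$. Let $t\in\bar L$ be the common neighbour of $u$ and $v$.

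**Lemma 6.** If $L=B$ and $t\in Z$, a major step exists.

*Proof.* Say $u=c$. The edge $vt$ cuts off at most two modules. If $ct$ is a chord, it has at most two modules on each side. So $B$ is a triangulated polygon with at most six vertices. At most two of them are not neighbours of $c$, and these can be deleted successively as ears.

We relocate each in turn to a position adjacent to $R$. By (★) and Lemma 3(b), this creates no non-fan block. We stop if $B$ merges with another non-fan block, and otherwise $B$ becomes a fan block. Either way $b$ drops.

To see that such a position exists, assume the ear's room is bounded. Put the ear at $(0,0)$, with neighbours $(1,\pm1)$. By Lemma 2(b), the room has positions adjacent to modules of heights at least 3 and at most $-3$. The remaining polygon contains $(1,\pm1)$ and $(2,0)$, and needs two more vertices for each of these heights that it reaches. For the first ear it has at most five vertices. For the second it has at most four, and one module has been relocated. So one of the two modules is in $R$. ∎

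Otherwise, rotate the coordinates so that $t=(0,0)$, $u=(-1,-1)$ and $v=(0,-2)$. Heights now refer to this local frame, which we may translate and reflect left to right. The highest modules of $L$ are its *top* modules. *Depth* is measured down from their height.

If $t\notin Z$, then $(0,2)\in\bar L$, so $u$ and $v$ have depths at least 3 and 4.

If $t\in Z$, then $L$ is the triangle $uvt$ with at most two modules beyond each of $ut$ and $vt$. It has no vacancies. Up to exchanging $u$ and $v$, there are three cases.

1. $(0,2)\in L$. Again $u,v$ have depths 3 and 4.
2. $(0,2),(1,1)\notin L$ and $(-2,0)\in L$. The unique top module $(-1,1)$ has three neighbours, and $u,v$ have depth at least 2.
3. $L=\{u,v,t,(-1,1),(1,-1)\}$. Perform $[(-1,1),(-2,0),(-2,2)]$, move $t$ to $(-1,1)$, and move $(1,-1)$ to $(0,0)$. In net effect an ear has moved. If the new cell has a neighbour besides $u$ and $(-1,1)$, the step is major, as in Lemma 5. Otherwise we continue the step in case 2.

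In case 2 only modules of depth at most 1 will move.

Let $d$ be the least depth of a vacancy, with $d=\infty$ if there is none. A vacancy of depth $d$ has its three upper neighbours in $L$. So $d\ge2$, and leaves in $\bar L$ have depth greater than $d$.

> **(†)** Let $p\in L\setminus\{u,v\}$ have depth at most 1, or depth 2 if all top modules are ears. Its lower neighbours in $L$ are consecutive, unless $\mathrm S(p)$ is a vacancy.

Indeed, suppose $\mathrm{SW}(p),\mathrm{SE}(p)\in L$ and $\mathrm S(p)\notin\bar L$. Then the only exterior angle at $p$ faces down, so all upper neighbours of $p$ lie in $\bar L$. Hence $p$ has depth 2 and $\mathrm N(p)$ is a top module with three neighbours, a contradiction.

**Lemma 7.** Successively delete modules of $(Z\cap L)\setminus\{u,v\}$, each simple and with no upper neighbour when deleted. What remains of $B$ is a 2-connected block $B^*\ni u,v,c$, together with fans contained in $L$. Thus $b$ does not increase, and each deletion lowers $\beta$ by at most one.

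*Proof.* A cycle through $u,v,c$ is untouched. It is the boundary of the other side of the base or, if $L=B$, of the bounded face at $uv$.

Apply Lemma 4 to each deletion from the block of this cycle. A middle neighbour is always $\mathrm S(p)$, so it was not unburied by an earlier deletion. Hence a split occurs only at an original chord $p\,\mathrm S(p)$. Its far side has at most two modules. Those that remain are adjacent to $\mathrm S(p)$, because $p$ has only three neighbours. ∎

The next sections name cells as follows, with $q=(0,0)$.

```
height  3         z       z'
height  2     w       m       w'
height  1         a       a'
height  0     f       q       f'
height -1         x       x'
height -2             k
```

## 6. Filling a vacancy near the top

**Lemma 8.** Suppose $d\le3$, or $d=4$ and all top modules are ears. Then there is a major step or a *minor filling*: a step of $O(1)$ moves that preserves $b,\beta,\tau$ and decreases $\alpha$.

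*Proof.* Let $q$ be the rightmost vacancy of depth $d$. Then $a,m,a'\in L$, and $f'$ is not a vacancy. If $x$ holds a leaf, first perform $[x,q,k]$. Since the leaf is stuck, it lands at $k$ and is still a leaf.

Let $U$ be the set of modules of $L$ in the cone $j\ge|i|$. It has bounded size. It avoids $u,v$: by their depths, the only other possibility is $q=\mathrm{SW}(u)$, which would give $\bar L$ an angle above $240^\circ$ at $u$. That is impossible, as exterior angles of $Z$ are at least $120^\circ$. So $U$ contains all occupied upper neighbours of its members.

Choose a maximal *chain* $m=m_0,\dots,m_r$ of modules, each the NW- or NE-neighbour of its predecessor. If possible, choose one that ends in an ear. Then $m_r$ has no upper neighbour, since $\mathrm N(m_r)$ would be a top module with only one neighbour.

We will produce $C+q-m_r$. Adding $q$ buries it, so by Lemma 7, applied in $C+q$, neither $b$ nor $-\beta$ increases. Deleting $m_r$ empties at least two triangles, and three if it is an ear. Adding $q$ fills at most two, and at most one unless $x,k,x'$ are all empty.

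**Parking.** We temporarily remove some modules of $U$ in order of decreasing height, taking the chain module last within its height. At its turn a module $y$ has no upper neighbour. Let $D_y$ be the configuration without $y$ at that moment. We check below that it is connected.

Consider the room of $y$ with respect to $D_y+q$. If it is unbounded, park $y$ at the end of the tail, temporarily extending it. Otherwise park $y$ at a position that is at least two units higher than $y$ and has an empty S-neighbour. We can take $\mathrm N(y)$ if it is highest in the room, and use Lemma 2(b) if not.

In both cases the parked module is adjacent neither to $q$ nor to an unparked module of $U$. The relocation is therefore also valid with $q$ empty.

By (†), modules of $U$ of height at least 2 are simple at their turn, except for $m$, and for $w$ when $f$ is a vacancy. These two have degree two at their turn. Each lies on the cycle bounding the face of $B$ that contains the vacancy below it. Such a cycle contains a module of height at least 2 only if that module's S-neighbour lies in the face. So removing either $m$ or $w$ preserves connectivity, and so does removing both if $f$ and $q$ lie in different faces.

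**Case A: $x,k,x'$ are empty.** Park the modules of height at least 3. The cell $f'$ is adjacent to the vacancy $x'$ and is not a vacancy, so it is occupied. Perform $[m,z,\mathrm N(m)]$, then $[a',x',q]$, which lands at $x'$, and then undo the first move. If $(1,-3)$ is empty, continue with
$$[m,q,a']\to a',\qquad [x',q,k]\to q.$$
Otherwise continue with
$$[x',k,q]\to k,\quad [m,q,a']\to q,\quad [q,x',a']\to a',\quad [k,x',q]\to q.$$
The stationary modules are connected, since $a'$ is simple once $m$ is removed. Each of the two moving modules rests next to a stationary one. In net effect $m$ moves to $q$.

**Case B: not A, and $f,x$ are empty.** Both are vacancies, so $w$ and $\mathrm{SW}(w)$ are occupied. Park the modules of height at least 3, and then $w$. Now $a$ is a leaf. Relocate it to the cell $w$, perform $[m,q,a]\to q$, and relocate it back. In both relocations the two positions share the triangle $wza$. Again $m$ has moved to $q$.

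**Case C: otherwise.** If $f$ is a vacancy, then $x\in B$. The two sides of the edge $ax$ of the 2-connected graph $B$ are different faces, so $f$ and $q$ lie in different faces. We can therefore park all modules of $U$ of height at least 2.

Now $a$ and $a'$ are simple. Park $a$. The cell $q$ has the empty neighbours $a,m,a'$ and an occupied lower neighbour, so we can relocate $a'$ to $q$. Put $m_{-1}=a'$.

**Returning.** Return the parked modules in reverse order. Each parked chain module $m_i$ goes to the cell $m_{i-1}$, and every other module goes to its own cell.

When $y$ returns, the other modules form $D_y+q-m_i$, where $m_i$ is the currently vacant chain cell. This set is connected, because $m_i$ is simple in $D_y+q$. The parked module is not adjacent to $m_i$, and its room has only grown.

If $y$ is not in the chain, its cell is not adjacent to $m_i$, so it is still a position. If $y=m_{i+1}$, then $m_i$ has three empty upper neighbours. It is a position of the same room, through the triangle $y,m_i,\mathrm N(m_i)$. So we reach $C+q-m_r$.

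**The neutral case.** The step is major unless we are in Case A and no maximal chain ends in an ear. In that situation no chain reaches height 4. So each of $z,z'$, if occupied, has three lower neighbours and no upper neighbour.

We then avoid relocations. Move $z$, if present, by $[z,\mathrm{NW}(z),\mathrm N(z)]$, and move $z'$ symmetrically. Perform the explicit moves of Case A. If a module was displaced, say $z$, undo its move and perform $[z,m,\mathrm N(m)]\to m$. Finally undo the move of the other one, if any. This takes $O(1)$ moves and decreases $\alpha$. ∎

## 7. Crews

Fix a configuration $D$ and three extra modules, the *crew*. A *centre* is a cell at distance at least 2 from $D$. For a centre $z$ write
$$r_i=z+e_i,\qquad \gamma_i=z+2e_i,\qquad \mu_i=z+e_i+e_{i+1}.$$
The *flower* of $z$ is $\{z,r_0,\dots,r_5\}$. A cell $r_i$ adjacent to $D$ is a *dock*.

For a dock $r_i$, put $r_i^+=r_{i+1}$ if $\mu_{i+1}\notin D$, and $r_i^+=r_{i+2}$ otherwise. Define $r_i^-$ symmetrically. The *standard states* of the crew at $z$ are

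- $Q_i=\{r_i^-,r_i,r_i^+\}$ and $\{z,r_i,r_i^\pm\}$, for a dock $r_i$;
- $\{r_i,z,r_{i+2}\}$, for two docks $r_i,r_{i+2}$.

**Lemma 9.** If some $\mu_i\notin D$, all standard states at $z$ are mutually reachable by $O(1)$ relocations.

*Proof.* Write $\sim$ for such reachability. One move of $z$ gives $\{z,r_i,r_i^\pm\}\sim Q_i$.

*Docks $r_0,r_2$.* From $\{r_0,z,r_2\}$, move $z$ to $r_0^-$. If $\mu_1\notin D$, also relocate $r_2$ to $r_1$. This gives $Q_0$, and symmetrically we can reach $Q_2$.

*Docks $r_0,r_3$, with $\mu_1\notin D$.* From $\{z,r_0,r_1\}$, relocate $z\to r_3$, $r_1\to r_2$, $r_0\to z$. So $Q_0\sim Q_3$.

These two facts settle the case of six docks. With fewer docks, if $r_0,r_3$ are docks then $\mu_1$ or $\mu_4$ is empty, so any two opposite docks give equivalent states.

It remains to treat maximal runs of consecutive docks. A run of length at least four is covered by the two facts. For a run $r_0,r_1$, the state $\{z,r_0,r_1\}$ is equivalent to both $Q_0$ and $Q_1$.

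For a run $r_1,r_2,r_3$ we have $Q_2=\{r_1,r_2,r_3\}$. Move $r_1$ out of the flower, by $[r_1,\mu_0,r_0]$ if $\gamma_1\in D$ and by $[r_1,\gamma_1,\mu_0]$ otherwise. Move $r_3$ out symmetrically. Then relocate $r_2\to r_3$, undo the first move, relocate $r_3\to r_0$, undo the second move, and relocate $r_0\to z$. The result is $\{r_1,z,r_3\}$. ∎

**Lemma 10.** Under the same hypothesis, let $\Omega$ be the connected component of centres containing $z$. From a standard state at $z$, the crew can reach any standard state at any centre of $\Omega$ by $O(1)$ relocations.

*Proof.* The non-centres form a connected graph, so the face containing $\Omega$ has one boundary walk. Following it and removing loops gives distinct centres $z=z_0,\dots,z_\ell$, ending at the target, such that $z_{i-1},z_i$ are adjacent and share a dock $k_i$.

The triangle $G_i=\{z_{i-1},z_i,k_i\}$ is standard at both centres, and Lemma 9 applies at both. This proves the claim when $\ell$ is bounded.

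If $i<j$ and $k_i,k_j$ are at distance at least 3, we turn $G_i$ into $G_j$ by
$$z_i\to k_j,\qquad z_{i-1}\to z_j,\qquad k_i\to z_{j-1}.$$
During each relocation, the resting modules occupy at most one ring cell, or two adjacent ring cells, of each of the flowers of $z_i,\dots,z_{j-1}$. So the empty triangles of each flower are connected, and consecutive flowers share one. Hence source and target are positions of one room.

If $k_1,k_\ell$ are at distance at least 3, apply this once. Otherwise either some $k_i$ is at distance at least 3 from both, and we apply it twice, or $\ell$ is bounded. ∎

**Lemma 11.** Suppose a step starting from $C$ has produced $D$ and a crew in a standard state at $z$, with some $\mu_i\notin D$. Suppose that:

- $D=P\cup R$, where $P$ is a 2-connected block $B^*\ni c$ with fans attached, and $R$ is the root's component of $D-c$, or is empty if $c$ is the root;
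- $z$ is outside the outer cycle of $B^*$ and has a dock not adjacent to $R$;
- $b(D)\le b(C)$ and $\beta(D)\ge\beta(C)-4$.

Then the step can be completed to a major step.

*Proof.* If $\Omega$ is unbounded, the cell below the root is one of its docks, and a module escapes by Lemma 10. So assume $\Omega$ is bounded.

Its boundary is a closed walk of docks winding once around $\Omega$. Consecutive docks lie in the flower of a common centre of $\Omega$. Assign to each dock an adjacent module of $D$, its *contact*.

If $R\ne\emptyset$, choose all contacts different from $c$. This is possible because $c$ has two neighbours in $B^*$ and one in $R$ adjacent to neither, so it has no three consecutive empty neighbours.

*Consecutive contacts can be bridged.* Let $s\ne s'$ be the contacts of consecutive docks $r_0,r_1$. We want a standard state that touches both and forms the interior of a path between distinct modules.

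If $\mu_5$ or $\mu_1$ is empty, use $\{r_0,z,r_1\}$, where $z$ now denotes the common centre. Otherwise both $\{r_5,z,r_1\}$ and $\{r_0,z,r_2\}$ are standard. The first works unless $s=\gamma_0$, and the second unless $s'=\gamma_1$. In the remaining case, repeat one of the two docks and insert $\mu_5$ or $\mu_1$, whichever is not $c$, as an intermediate contact. Both new pairs can be bridged.

*Some contact lies in $R$.* Another lies in $P-c$, so some consecutive pair has one contact in each. Bridge this pair. By Lemma 3(a), $b$ drops, unless $B^*$ is a fan block of $D$. In that case $b(D)<b(C)$ already, and the bridge does not increase $b$.

*All contacts lie in $P$.* Their feet lie in $B^*$. We claim that two consecutive feet are at distance at least 6 in $B^*$.

Consecutive feet $o,o'$ are joined by the walk $o,s,k,k',s',o'$ through their contacts and docks. The concatenation of these walks avoids $\Omega$ and winds once around it. Seen from the common centre of $k,k'$, the step $kk'$ subtends at most $60^\circ$. Each other step, and every edge of $D$, subtends at most $30^\circ$.

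Suppose $o,o'$ are also joined by a path of length at most 5 in $B^*$. Together, the walk and the path subtend at most $180^\circ+150^\circ<360^\circ$. So replacing the walk by the path does not change the winding number around $\Omega$.

If this were possible for every pair, a closed walk in $B^*$ would wind around $\Omega$. But $\Omega$ lies outside $B^*$. This proves the claim.

Bridge a pair given by the claim. By Lemma 3(a), either $b$ drops, or $b$ is unchanged and $\beta$ reaches at least $\beta(D)+5>\beta(C)$. ∎

## 8. When there is no vacancy near the top

**Lemma 12.** If Lemma 8 does not apply, there is a major step or a *minor transfer*: a step of $O(1)$ moves that preserves $b,\beta,\tau$, does not increase $\alpha$, and removes a module from $L$.

*Proof.* Here $d\ge4$, so top modules are simple by (†). Either one has three neighbours, or all are ears and $d\ge5$.

Use the diagram with $m$ a top module, and put $h=\mathrm N(z)$ and $h'=\mathrm N(z')$. Every deletion below is simple by (†) and is covered by Lemma 7.

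The modules above the top that we touch are non-fan modules. They are not stuck leaves, by (★). They are not in $L$, and they are too far from $v$ to share a fan block with it.

Apply the first case that holds for some top module, allowing reflection.

**Case 1: $h,h'$ are occupied.** A monkey move takes $m$ to $\mathrm N(m)$. The deletion empties at least two triangles and unburies at most one module. The addition fills two triangles. By Lemma 3(a), applied to $h,h'$, it lowers $b$, or preserves $b$ and raises $\beta$.

So the step is major or preserves $b,\beta,\tau$. In the latter case Lemma 3(c) applies with $k=1$ and $j\le1$, and the step is a minor transfer.

**Case 2: $a,w$ are occupied and $h$ is empty.** Perform $[m,z,\mathrm N(m)]\to z$. With $D=C-\{m,w,a\}$, the cell $z$ is a centre and $a$ is a dock. Since $\mathrm{NW}(w)$ is empty, $\{z,a,w\}$ is a standard state. Apply Lemma 11.

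In the remaining cases, whenever $a,w$ are occupied, so is $h$. We can then *discard* $w$ by $[w,z,\mathrm N(w)]\to\mathrm N(w)$. Case 1 fails for $w$, so it lands as a leaf or an ear. This neither merges blocks nor increases $b$. The same holds for $w'$.

**Case 3: $m$ has three neighbours.** We may assume $h$ is empty, so $w$ is empty.

If $\mathrm N(w)$ is occupied, move $m$ to $z$, where it joins $a$ to $\mathrm N(w)$. In $C-m$, the module $\mathrm N(w)$ is at distance at least 3 from both $a$ and $q$. By Lemmas 3 and 7, either $b$ ends smaller, or it is unchanged and the addition raises $\beta$ by at least 2. The step is major.

Otherwise discard $w'$ if present, and perform
$$[m,z,\mathrm N(m)]\to z,\qquad [a',m,z']\to m.$$
The deleted modules are $w'$, if present, and then $m,a',a$. The cells $\{z,a,m\}$ form a standard state at $z$ with dock $a$, because $z'$ is empty. Apply Lemma 11.

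**Case 4: all top modules are ears, and $d\ge5$.** Say $m$ has neighbours $a,q$. Discard $w$ if present. The modules $m,a,q$ can be deleted in that order. They form a standard state at $m$ with dock $q$, because $w$ is now empty. Apply Lemma 11.

Each application of Lemma 11 follows at most four deletions, so its bound on $\beta(D)$ holds. ∎

## 9. Proof of Theorem 1

While $\nu>0$, Lemmas 5, 6, 8 and 12 supply a step. There are $O(n)$ major steps, each of $O(n)$ moves. It remains to count the minor steps, which cost $O(1)$ moves each.

**Minor transfers.** In a minor step the addition raises $\beta$, so the deletion unburies its middle neighbour. Thus $B$ does not split, and $L$ keeps its base and the length of its arc.

After a minor step we keep $B$ and choose the next piece inside $L$. Until the next major step, $|L|$ never increases, and each transfer decreases it. So there are at most $n$ transfers between consecutive major steps, and $O(n^2)$ in total.

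**Minor fillings.** Initially $\alpha\le\sum_K|K|^2=O(n^2)$. Only additions in major steps increase $\alpha$.

An addition with parameters $k,j$, as in Lemma 3(c), absorbs at most three fan blocks. So it lowers $b-\beta$ by at least $k+j-4$. The quantity $b-\beta$ has range $O(n)$ and is unchanged by minor steps. It rises by $O(1)$ at each of the $O(n)$ additions and deletions in major steps.

Hence the sum of $k+j+1$ over these additions is $O(n)$, and the total increase of $\alpha$ is $O(n^2)$. Every minor filling decreases $\alpha\ge0$, so there are $O(n^2)$ of them.

**Conclusion.** Both $C$ and $C'$ become vertical segments in $O(n^2)$ moves, and all choices can be made in polynomial time. A segment can advance along a path of vertical and diagonal stretches by repeatedly relocating its rear module to its front. Thus $O(n+\delta)$ relocations carry the first segment to the second. Reversing the sequence for $C'$ completes the transformation in $O(n^2+n\delta)$ moves.

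The lower bound was noted in [1]. A move changes the sum of pairwise grid distances by less than $n$. This sum is $\Theta(n^3)$ for a segment, and $O(n^{5/2})$ for a configuration of diameter $O(\sqrt n)$. So $\Omega(n^2)$ moves are needed between them, even up to translation. ∎
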